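\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega_L}
\newcommand{\Omb}{\overline{\Omega_L}}

\title{A short proof of velocity enhancement\\ by a line of fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dietrich proved that an ignition front in a strip bounded by a line of diffusivity $D$ has a velocity equivalent to $c_\infty\sqrt D$ as $D\to+\infty$, where $c_\infty$ is the velocity of the unique front of a degenerate system. We give a short proof of this result, including the existence, regularity, strict monotonicity and uniqueness of the limiting front. All the estimates that have to be uniform in $D$ come from two identities, obtained by integrating the equations against $1$ and against the solution.
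\end{abstract}

\section{Introduction}

Let $d,D,\mu,L$ be positive constants and let $\Om=\R\times(-L,0)$. We are concerned with the behaviour, for large $D$, of the solutions $c>0$, $u(x)$, $v(x,y)$ of
\begin{equation}\label{normal}
\begin{cases}
-Du''+cu'=v(x,0)-\mu u & \text{in }\R,\\
-d\Delta v+c\,\partial_xv=f(v) & \text{in }\Om,\\
d\,\partial_yv=\mu u-v & \text{on }y=0,\\
\partial_yv=0 & \text{on }y=-L,
\end{cases}
\end{equation}
which satisfy, uniformly in $y$,
\begin{equation}\label{limits}
\mu u,\,v\to0\ \text{ as }x\to-\infty,\qquad \mu u,\,v\to1\ \text{ as }x\to+\infty .
\end{equation}
These are the travelling waves of a model due to Berestycki, Roquejoffre and Rossi \cite{BRR}, in which a population grows in a field and diffuses quickly on a road that borders it. When the field is a half-plane and $f$ is of KPP type, they computed the spreading velocity from the linearised system and found it asymptotically proportional to $\sqrt D$. No such computation is available for a nonlinearity of ignition type, which is the case considered here.

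\begin{assumption}\label{asf}
The function $f:[0,1]\to\R$ is smooth and $f'(1)<0$. For some $\theta\in(0,1)$, it vanishes on $[0,\theta]\cup\{1\}$ and is positive on $(\theta,1)$.
\end{assumption}

This is the setting of \cite{D1,D2}, where positivity on $(\theta,1)$ is implicit in the term ``ignition'' and is used in the proofs. Our arguments only need $f\in\C^{1,1}$. The velocity $c(D)$ is defined by the following result, in which $D$ is fixed.

\begin{thm}[{\cite[Theorem 3 and Section 2.1]{D1}}]\label{exist}
Under Assumption \ref{asf}, there is exactly one $c=c(D)>0$ for which \eqref{normal}--\eqref{limits} has a solution $(u,v)\in\C^2(\R)\times\C^2(\Omb)$. This solution is unique up to translations in $x$, and it satisfies $0<\mu u,v<1$ and $u',\partial_xv>0$.
\end{thm}

Our purpose is to give a new proof of the two theorems of Dietrich \cite{D2}.

\begin{thm}\label{cD}
The ratio $c(D)/\sqrt D$ has a limit $c_\infty\in(0,+\infty)$ as $D\to+\infty$.
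\end{thm}

The limit is identified by a system with no horizontal diffusion in the strip:
\begin{equation}\label{parab}
\begin{cases}
-u''+cu'=v(x,0)-\mu u & \text{in }\R,\\
c\,\partial_xv-d\,\partial_{yy}v=f(v) & \text{in }\Om,\\
d\,\partial_yv=\mu u-v & \text{on }y=0,\\
\partial_yv=0 & \text{on }y=-L.
\end{cases}
\end{equation}
We call a pair $(u,v)$ \emph{classical} if $u\in\C^2(\R)$ and $v,\partial_xv,\partial_yv,\partial_{yy}v$ are continuous on $\Omb$. In parabolic H\"older spaces $x$ is the time variable, and norms are taken over the whole strip.

\begin{thm}\label{degen}
For $c=c_\infty$, problem \eqref{parab}, \eqref{limits} has a solution such that $u',\partial_xv>0$ and
\[
u\in\C^{2+\alpha}(\R),\qquad v\in\C^{1+\alpha/2,2+\alpha}(\Omb)\qquad\text{for all }\alpha\in(0,1).
\]
Every classical solution of \eqref{parab}, \eqref{limits} with $c>0$ and $0\le\mu u,v\le1$ has $c=c_\infty$ and is a translate of this one.
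\end{thm}

The bounds $0\le\mu u,v\le1$ are automatic for monotone solutions, but the uniqueness statement does not require monotonicity.

To treat both systems at once, we divide $x$ and $c$ by $\sqrt D$ in \eqref{normal} and set $w=\mu u$, $\eps=d/D$. This gives
\begin{equation}\label{rescaled}\tag{$S_\eps$}
\begin{cases}
-w''+cw'=\mu\,(v(x,0)-w) & \text{in }\R,\\
-\eps\,\partial_{xx}v-d\,\partial_{yy}v+c\,\partial_xv=f(v) & \text{in }\Om,\\
d\,\partial_yv=w-v & \text{on }y=0,\\
\partial_yv=0 & \text{on }y=-L,
\end{cases}
\end{equation}
and \eqref{parab} becomes $(S_0)$. A \emph{front} of \eqref{rescaled} is a classical solution with $c>0$ such that $w$ and $v$ take values in $[0,1]$ and tend, uniformly in $y$, to $0$ at $-\infty$ and to $1$ at $+\infty$. It is \emph{increasing} if $w',\partial_xv>0$. For $\eps>0$, Theorem \ref{exist} provides an increasing front, whose velocity is $c_\eps=c(D)/\sqrt D$.

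\subsection*{Earlier results}

In \cite{D2}, exponential solutions of the linearised system are computed and used to bound the tail of the front from both sides. These bounds enter two sliding arguments, one for the upper bound on $c_\eps$ and one for the uniqueness of its limit. The lower bound is obtained by contradiction, using the Green function of the road and a selection of good cross-sections. Compactness comes from an $H^3_{loc}$ estimate, uniform in $D$, which requires differentiating the system twice, interpolation inequalities and fractional Sobolev norms. The result is surveyed in \cite{BCRR} and the Cauchy problem is studied in \cite{DR}. We know of no other proof of Theorem \ref{cD}.

The present proof needs no exponential solutions, no Green function and no uniform estimate on second derivatives of $v$. Its main tool is the balance of mass on the half-strip to the left of a variable point $x$. This one identity gives the upper bound on the velocity, the decay of the tail, and a pointwise bound on $w'$. Together with the energy identity, the last of these gives an explicit lower bound on the velocity. We then pass to a weak limit and prove regularity only for that limit, which solves a one-dimensional heat equation. Apart from Theorem~\ref{exist}, we quote only textbook results; those on parabolic equations are stated in Section~\ref{linear}.

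Several ideas are borrowed. Mass and energy identities on the whole strip are classical for fronts \cite{BLL}, and versions of both appear in \cite{D2}. Our upper bound is the phase plane argument for scalar fronts (see \cite{AW}), applied to integrated quantities. The lower bound adapts the comparison between total reaction and Dirichlet integral of Constantin, Kiselev, Oberman and Ryzhik \cite{CKOR}; the difference is that here the reaction takes place in the field and the horizontal diffusion on the road. The weak limit, with compactness in $L^1_{loc}$ coming from monotonicity and the energy identity, follows the work of Hamel and Zlato\v s \cite{HZ} on strong shear flows, which is the closest to ours in method. We replace their pointwise gradient estimate by an average in $x$; such averages are also used by Ding, Zhang and Zhang \cite{DZZ} for bistable fronts. Finally, uniqueness is proved by the sliding method of Berestycki and Nirenberg \cite{BN}, as in \cite{D1,D2}, combined with the usual device of adding a small strict supersolution.

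\subsection*{Organisation of the paper}

\begin{itemize}
\item Section \ref{upper} establishes the mass balance and bounds $c_\eps$ from above.
\item Section \ref{lower} establishes the energy estimate and bounds $c_\eps$ from below.
\item Section \ref{equiv} shows that each limit point of $c_\eps$ is the velocity of an increasing front of $(S_0)$, and that this front is unique. Theorems \ref{cD} and \ref{degen} follow.
\end{itemize}
Throughout, we write
\[
K=\operatorname{Lip}f,\qquad m=L+\frac1\mu,\qquad \kappa=1+\frac Ld .
\]

\section{Mass balance, upper bound}\label{upper}

In this section and the next, $0<\eps\le1$ and $(c,w,v)$ is the increasing front of \eqref{rescaled}, translated so that
\begin{equation}\label{norm}
\max_{-L\le y\le0}v(0,y)=\theta .
\end{equation}
We introduce the mass of a cross-section, the diffusive flux through it, and the total reaction to its left:
\[
M(x)=\frac w\mu+\int_{-L}^0v\,dy,\qquad
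J(x)=\frac{w'}\mu+\eps\int_{-L}^0\partial_xv\,dy,\qquad
R(x)=\int_{-\infty}^x\int_{-L}^0f(v).
\]
The function $M$ increases from $0$ to $m$. Since $\eps\le1$ we have $0\le J\le M'$, so $J$ is integrable on $\R$. By \eqref{norm} and monotonicity, $R(x)=0$ for $x\le0$.

\begin{lem}\label{mass}
We have $cM=J+R$ on $\R$, and $J(\pm\infty)=0$. Moreover,
\begin{equation}\label{three}
\int_{\Om}f(v)=cm,\qquad w'\le\mu cm\ \text{ on }\R,\qquad w(x)\le\mu m\,e^{cx}\ \text{ for }x\le0 .
\end{equation}
\end{lem}

\begin{proof}
Integrate the equation for $v$ in $y$ and add the equation for $w$ divided by $\mu$. The exchange terms cancel, leaving $-J'+cM'=R'$. Thus $J-cM+R$ is constant. This constant is the limit at $-\infty$ of the integrable function $J$, so it is zero.

It follows that the nondecreasing function $R$ is bounded by $cm$. Hence $J=cM-R$ also has a limit at $+\infty$, which must again be zero. This gives $R(+\infty)=cm$. Next, $w'/\mu\le J\le cM\le cm$. Finally, for $x\le0$ we have $cM=J\le M'$, so $e^{-cx}M$ is nondecreasing there and $w(x)/\mu\le M(x)\le me^{cx}$.
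\end{proof}

\begin{prop}\label{cmax}
For $0<\eps\le1$ we have $c_\eps<2\sqrt K$.
\end{prop}

\begin{proof}
By Lemma \ref{mass}, $M'\ge J=cM-R$. Since $f(v)\le Kv$, we also have $R'\le KM$. Therefore the bounded function $N=\frac c2M-R$ satisfies
\[
N'\ge\frac c2(cM-R)-KM=\frac c2N+\Big(\frac{c^2}4-K\Big)M,\qquad N(0)=\frac c2M(0)>0 .
\]
If $c^2\ge4K$, then $N(x)\ge N(0)e^{cx/2}$ for $x\ge0$, which is impossible.
\end{proof}

\section{Energy estimate, lower bound}\label{lower}

We measure the gap between the field and the road by
\[
z(x,y)=v(x,y)-w(x),\qquad q(x)=z(x,0)^2+d\int_{-L}^0(\partial_yz)^2\,dy .
\]
The Cauchy--Schwarz inequality gives, for all $(x,y)\in\Omb$,
\begin{equation}\label{poinc}
|z(x,y)|\le|z(x,0)|+\int_{-L}^0|\partial_yz|\,dy\le\sqrt{\kappa\,q(x)} .
\end{equation}

\begin{lem}\label{energy}
We have $\displaystyle\int_\R\Big(q+\frac{(w')^2}\mu\Big)\le\frac{cm}2$.
\end{lem}

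\begin{proof}
Multiply the equation for $v$ by $v$ and the equation for $w$ by $w/\mu$, integrate by parts on $|x|<X$ and add. The terms on $y=0$ combine into $(v-w)v+(w-v)w=z^2$. The second derivatives in $x$ produce the boundary terms $ww'/\mu+\eps\int_{-L}^0v\,\partial_xv\,dy$ at $x=\pm X$. These lie between $0$ and $J(\pm X)$, so they vanish as $X\to+\infty$. We obtain
\[
\eps\int_{\Om}(\partial_xv)^2+\int_\R\Big(q+\frac{(w')^2}\mu\Big)+\frac{cm}2=\int_{\Om}f(v)\,v ,
\]
and the right-hand side is at most $cm$ by \eqref{three}.
\end{proof}

\begin{prop}\label{cmin}
For $0<\eps\le1$ we have
\[
\int_0^1f(s)\,ds\le\frac{\mu m^2}L\,c_\eps^2+\frac{Km\sqrt{\kappa\mu}}4\,c_\eps .
\]
In particular, $\inf_{0<\eps\le1}c_\eps>0$.
\end{prop}

\begin{proof}
By \eqref{poinc}, $f(w)\le f(v)+K\sqrt{\kappa q}$. Average this in $y$, multiply by $w'>0$ and integrate in $x$:
\[
\int_0^1f(s)\,ds=\int_\R f(w)\,w'\le\frac{\sup w'}L\int_{\Om}f(v)+K\sqrt\kappa\int_\R\sqrt q\,w' .
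\]
The first term on the right is at most $\mu m^2c^2/L$ by \eqref{three}. For the second, use the inequality $\sqrt q\,w'\le\frac{\sqrt\mu}2\big(q+(w')^2/\mu\big)$ and Lemma \ref{energy}.
\end{proof}

\section{The equivalent \texorpdfstring{$c(D)\sim c_\infty\sqrt D$}{of c(D)}}\label{equiv}

\subsection{Linear tools}\label{linear}

Fix $c>0$ and $\alpha\in(0,1)$, and consider the one-dimensional heat equation
\begin{equation}\label{heat}
c\,\partial_xz-d\,\partial_{yy}z=g\ \text{ in }\Om,\qquad d\,\partial_yz+z=0\ \text{ on }y=0,\qquad\partial_yz=0\ \text{ on }y=-L .
\end{equation}
A weak solution is a function $z\in L^2_{loc}(\R;H^1(-L,0))$ such that
\begin{equation}\label{weak}
\int_{\Om}\big(-cz\,\partial_x\varphi+d\,\partial_yz\,\partial_y\varphi\big)+\int_\R(z\varphi)(x,0)\,dx=\int_{\Om}g\varphi\qquad\text{for all }\varphi\in\C^\infty_c(\Omb).
\end{equation}
We use two classical facts.

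\begin{itemize}
\item[(R)] \emph{Regularity.} Let $z$ be a bounded weak solution of \eqref{heat}. If $g\in L^\infty$, then $z\in\C^{\alpha/2,\alpha}(\Omb)$. If $g\in\C^{\alpha/2,\alpha}(\Omb)$, then $z$ solves \eqref{heat} pointwise and
\[
\|z\|_{\C^{1+\alpha/2,2+\alpha}}\le C(c,d,L,\alpha)\,\big(\|z\|_{L^\infty}+\|g\|_{\C^{\alpha/2,\alpha}}\big).
\]
\item[(H)] \emph{Strong maximum principle and Hopf's lemma.} Let $b\ge0$ satisfy $c\,\partial_xb-d\,\partial_{yy}b+Kb\ge0$, with $b,\partial_xb,\partial_yb,\partial_{yy}b$ continuous on $\Omb$. If $b=\partial_yb=0$ at a point $(x_0,y_0)\in\Omb$, then $b\equiv0$ for $x\le x_0$.
\end{itemize}
Fact (R) consists of the uniqueness of weak solutions, the $L^p$ theory and the Schauder theory \cite[Ch.~III, \S5 and Ch.~IV, \S\S5, 9]{LSU}. One applies them on $[x_0,x_0+2]$ to $\chi(x-x_0)z$, where the cut-off $\chi$ vanishes near $0$ and equals $1$ on $[1,2]$; the constants do not depend on $x_0$. For (H), see \cite[Ch.~3, \S2]{PW}. It extends to the coupled system as follows.

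\begin{lem}\label{smp}
Let $(a,b)$ be a classical pair with $a,b\ge0$, such that
\[
-a''+ca'+\mu a\ge\mu\,b(\cdot,0),\qquad c\,\partial_xb-d\,\partial_{yy}b+Kb\ge0,
\]
and
\begin{equation}\label{bc}
d\,\partial_yb=a-b\ \text{ on }y=0,\qquad\partial_yb=0\ \text{ on }y=-L .
\end{equation}
Then either $a>0$ on $\R$ and $b>0$ on $\Omb$, or $a\equiv0$ and $b\equiv0$.
\end{lem}

\begin{proof}
Suppose that $a$ has a zero. Then $a\equiv0$ by the strong maximum principle on the line. Hence $b=\partial_yb=0$ on the whole of $y=0$, and $b\equiv0$ by (H).

Suppose now that $b(x_0,y_0)=0$. Then $\partial_yb(x_0,y_0)=0$. This is clear if $y_0<0$, and if $y_0=0$ it follows from $0\ge d\,\partial_yb=a\ge0$ at that point. By (H), $b\equiv0$ for $x\le x_0$. So $a(x_0)=0$ by \eqref{bc}, and we are in the first case.
\end{proof}

\subsection{Limit as \texorpdfstring{$D\to+\infty$}{D goes to infinity}}

\begin{prop}\label{limit}
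Suppose that $\eps_n\to0$ and $c_n:=c_{\eps_n}\to c>0$. Then $(S_0)$ has an increasing front of velocity $c$, with the regularity stated in Theorem \ref{degen}.
\end{prop}

\begin{proof}
Let $(w_n,v_n)$ be the corresponding fronts, normalised by \eqref{norm}, and let $z_n=v_n-w_n$.

\medskip\noindent
\emph{a) The weak limit.} By \eqref{three} and the equation for $w_n$, the sequence $w_n$ is bounded in $W^{2,\infty}(\R)$. By Lemma \ref{energy} and \eqref{poinc}, $z_n$ is bounded in $L^2(\R;H^1(-L,0))$. Since $\partial_yv_n=\partial_yz_n$, and $\int_{\Om}|\partial_xv_n|=L$ by monotonicity, $v_n$ is bounded in $W^{1,1}$ of each bounded rectangle. By the theorems of Ascoli and Rellich, along a subsequence,
\[
w_n\to w\ \text{ in }\C^1_{loc},\qquad v_n\to v\ \text{ a.e.},\qquad z_n\rightharpoonup z=v-w\ \text{ in }L^2(\R;H^1(-L,0)).
\]
In particular $z_n(\cdot,0)\rightharpoonup z(\cdot,0)$ in $L^2(\R)$. The limits $w\in W^{2,\infty}(\R)$ and $v$ take values in $[0,1]$ and are nondecreasing in $x$. From \eqref{three} and Fatou's lemma,
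\begin{equation}\label{kept}
f(v)\in L^1(\Om),\qquad w(x)\le\mu m\,e^{cx}\ \text{ for }x\le0 .
\end{equation}
Each $z_n$ satisfies \eqref{weak} with $c_n$ in place of $c$, with $g=f(v_n)-c_nw_n'$, and with the additional term $\eps_n\int_{\Om}v_n\,\partial_{xx}\varphi$ on the right. This term tends to $0$. Hence $z$ is a bounded weak solution of \eqref{heat} with
\[
g=f(w+z)-cw' .
\]
Likewise, $-w''+cw'=\mu z(\cdot,0)$ in the sense of distributions.

\medskip\noindent
\emph{b) Regularity.} As $g$ is bounded, (R) gives $z\in\C^{\alpha/2,\alpha}$. Then $g\in\C^{\alpha/2,\alpha}$, and (R) gives $z\in\C^{1+\alpha/2,2+\alpha}$. By its equation, $w$ is of class $\C^3$ with bounded derivatives. Thus $(w,v)$ is a classical solution of $(S_0)$ with the required regularity.

Moreover, $\partial_xg=f'(v)\partial_xv-cw''$ belongs to $\C^{\alpha/2,\alpha}$. Applying the estimate in (R) to the difference quotients of $z$ in $x$, we get $\partial_xz\in\C^{1+\alpha/2,2+\alpha}$. We may therefore differentiate $(S_0)$ in $x$. Since $f'\ge-K$, the pair $(w',\partial_xv)$ satisfies the hypotheses of Lemma \ref{smp}.

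\medskip\noindent
\emph{c) Limits at infinity and strict monotonicity.} The function $z$ is square integrable and uniformly continuous, so it tends to $0$ as $|x|\to\infty$, uniformly in $y$. Thus $v$ has, uniformly in $y$, the same limits as the monotone function $w$. By \eqref{kept}, the limit at $-\infty$ is $0$, and the limit $\ell$ at $+\infty$ satisfies $f(\ell)=0$.

The averages $\int_0^1v_n(x,\cdot)\,dx$ are bounded in $H^1(-L,0)$ and converge in $L^1(-L,0)$ to $\int_0^1v(x,\cdot)\,dx$, so they converge uniformly. By \eqref{norm} and monotonicity, their maxima are at least $\theta$. Hence $v\ge\theta$ at some point, and in particular $\partial_xv\not\equiv0$. Lemma \ref{smp} now gives $w',\partial_xv>0$. It follows that $\ell>\theta$, and so $\ell=1$.
\end{proof}

\subsection{Uniqueness for the limiting problem}

\begin{prop}\label{unique}
Let $(c_1,w_1,v_1)$ and $(c_2,w_2,v_2)$ be fronts of $(S_0)$, at least one of which is increasing. Then $c_1=c_2$, and the profiles coincide up to a translation in $x$.
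\end{prop}

\begin{proof}
Label the fronts so that $c_1\le c_2$. Take $c=c_2$ if the first front is increasing, and $c=c_1$ otherwise. For $\tau\in\R$, put
\[
a_\tau(x)=w_1(x+\tau)-w_2(x),\qquad b_\tau(x,y)=v_1(x+\tau,y)-v_2(x,y).
\]
This pair satisfies \eqref{bc} and
\begin{equation}\label{diff}
\begin{aligned}
-a_\tau''+ca_\tau'+\mu a_\tau&\ge\mu\,b_\tau(\cdot,0),\\
c\,\partial_xb_\tau-d\,\partial_{yy}b_\tau&\ge f(v_1(x+\tau,y))-f(v_2(x,y)).
\end{aligned}
\end{equation}
Indeed, in each line the two sides differ by $c_2-c_1$ times an $x$-derivative of the increasing front. We will add to both functions a small multiple of $\rho(x)=1+e^{cx/2}$, which satisfies
\[
\rho>1,\qquad\rho'>0,\qquad-\rho''+c\rho'>0 .
\]

\medskip\noindent
\emph{a) Sliding.} Choose $\bar x\in\R$ and $\delta_0>0$ with $w_2(\bar x)>\delta_0\rho(\bar x)$. For $0<\delta\le\delta_0$, consider the closed set
\[
T_\delta=\{\tau\in\R:\ a_\tau+\delta\rho\ge0\text{ on }\R\ \text{ and }\ b_\tau+\delta\rho\ge0\text{ on }\Omb\}.
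\]
It contains all large $\tau$: on some half-line $x\le x_*$ we have $w_2,v_2\le\delta$, and on $x\ge x_*$ the translates of $w_1,v_1$ exceed $1-\delta$ when $\tau$ is large. It is bounded below independently of $\delta$, because $\tau\in T_\delta$ implies $w_1(\bar x+\tau)\ge w_2(\bar x)-\delta_0\rho(\bar x)>0$. Set
\[
\tau_\delta=\min T_\delta,\qquad a=a_{\tau_\delta}+\delta\rho,\qquad b=b_{\tau_\delta}+\delta\rho .
\]
As $|x|\to\infty$, the functions $a_\tau$ and $b_\tau$ tend to $0$, uniformly in $y$ and locally uniformly in $\tau$, while $\delta\rho>\delta$. So $a$ or $b$ has a zero, since otherwise $\tau_\delta$ could be decreased.

\medskip\noindent
\emph{b) The contact point stays bounded.} By \eqref{diff}, $-a''+ca'+\mu a>\mu\,b(\cdot,0)\ge0$. This cannot hold at a zero of $a\ge0$. Hence $a>0$, and $b$ vanishes at some point $(x_\delta,y_\delta)$. The pair $(a,b)$ still satisfies \eqref{bc}. If $y_\delta$ were $0$, we would have $d\,\partial_yb=a>0$ at that point, contradicting $b\ge0$. Thus $-L\le y_\delta<0$, and at the contact point $\partial_xb=\partial_yb=0$ and $\partial_{yy}b\ge0$ (use the Neumann condition if $y_\delta=-L$).

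Let $s_1=v_1(x_\delta+\tau_\delta,y_\delta)$ and $s_2=v_2(x_\delta,y_\delta)$, so that $s_2=s_1+\delta\rho(x_\delta)>s_1$. At the contact point, \eqref{diff} and $\rho'>0$ give
\[
0\ge c\,\partial_xb-d\,\partial_{yy}b>f(s_1)-f(s_2).
\]
Fix $\eta>0$ such that $f$ is nonincreasing on $[1-\eta,1]$. Since $s_1<s_2$ and $0\le f(s_1)<f(s_2)$, we must have $s_2>\theta$ and $s_1<1-\eta$. In view of the limits of $v_2$ at $-\infty$ and of $v_1$ at $+\infty$, there is $X$ independent of $\delta$ such that
\[
x_\delta\ge-X,\qquad x_\delta+\tau_\delta\le X .
\]
As $\tau_\delta$ is bounded below, both $x_\delta$ and $\tau_\delta$ are bounded.

\medskip\noindent
\emph{c) Conclusion.} Let $\delta\to0$ along a sequence for which $(\tau_\delta,x_\delta,y_\delta)\to(\tau,x_0,y_0)$. Then $a_\tau,b_\tau\ge0$ and $b_\tau(x_0,y_0)=0$. The right-hand side of the second line of \eqref{diff} is at least $-Kb_\tau$, so Lemma \ref{smp} gives $a_\tau\equiv0$ and $b_\tau\equiv0$. Subtracting the two equations on the road, we find $(c_2-c_1)w_2'\equiv0$, whence $c_1=c_2$.
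\end{proof}

\begin{proof}[Proof of Theorems \ref{cD} and \ref{degen}]
By Propositions \ref{cmax} and \ref{cmin}, $c_\eps=c(D)/\sqrt D$ stays in a compact subset of $(0,+\infty)$ for $D\ge d$. By Proposition \ref{limit}, each of its limit points as $D\to+\infty$ is the velocity of an increasing front of $(S_0)$. By Proposition \ref{unique}, there is only one such velocity $c_\infty$. This proves Theorem \ref{cD}. With $u=w/\mu$, the same two propositions give the existence and the uniqueness in Theorem \ref{degen}.
\end{proof}

\begin{rmq}
The longer argument of \cite{D2} has by-products that are not part of Theorems \ref{cD} and \ref{degen} and that we have not reproved: the uniform $H^3_{loc}$ bound, the sharper constant in $c_\infty\le\sqrt K$, and a second construction of the limiting front that does not use Theorem \ref{exist}. On the other hand, the lower bound of Proposition \ref{cmin} is explicit for every $D\ge d$.
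\end{rmq}

\end{document}
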